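# Self-improvement of gradient estimates under arbitrary distribution-valued Ricci bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erbar, Rigoni, Sturm and Tamanini proved that the $L^2$ Bochner inequality with Ricci bound $\kappa$ implies the $L^1$ Bochner inequality when $\kappa$ is a signed measure in the extended Kato class. We prove this implication for every 2-moderate distribution $\kappa$. More generally, the $L^p$ gradient estimate for one finite $p>1$ implies the $L^q$ estimate for every $q\in[1,\infty)$, with the optimal dimension parameter. We assume only a semiboundedness and density condition. For $p>2$ the result is new even for constant $\kappa$. An example on $S^2\times S^1$ shows that it fails for $p=\infty$.

## 1. Introduction

### Setting

We use the framework of [ERST]. Let $(X,\mathcal E,m)$ be a quasi-regular, strongly local Dirichlet space with domain $\mathcal F$ and carré du champ $\Gamma$, so that $\mathcal E(f,g)=\frac12\int\Gamma(f,g)\,dm$. Write $|\nabla f|=\Gamma(f)^{1/2}$. Let $L$ be the generator, $P_t$ the semigroup, and $(B_t,\mathbb P_x)$ the diffusion, with lifetime $\zeta$.

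Fix $\kappa\in\mathcal F^{-1}_{\rm qloc}$. Thus there are a quasi-open nest $(G_n)$ and functions $\psi_n\in\mathcal F_{G_n}$ such that $\langle\kappa/2,\eta\rangle=\mathcal E(\psi_n,\eta)+\int\psi_n\eta\,dm$ for $\eta\in\mathcal F_{G_n}$. The continuous additive functional $A$ of $\kappa/2$ is defined on $[0,\zeta)$ by

$$A_t=\psi_n(B_0)-\psi_n(B_t)+M^{[\psi_n]}_t+\int_0^t\psi_n(B_s)\,ds,\qquad t<\tau_{G_n}.\tag{1.1}$$

Here $M^{[\psi]}$ is the martingale part in Fukushima's decomposition, and $\tau_G\le\zeta$ is the exit time from $G$. Put

$$Q^p_tv(x)=\mathbb E_x\big[e^{-pA_t}v(B_t);\,t<\zeta\big].$$

This is the $m$-symmetric semigroup $P_t^{p\kappa/2}$ of [ERST, §2.2].

For $p\in[1,\infty)$ and $N\in(0,\infty]$, the condition $\mathsf{GE}_p(\kappa,N)$ says that for all $f\in\mathcal F$ and $t>0$,

$$|\nabla P_tf|^p+\frac{2p}N\int_0^tQ^p_s\big(|\nabla P_{t-s}f|^{p-2}(LP_{t-s}f)^2\big)\,ds\le Q^p_t|\nabla f|^p\quad\text{a.e.}\tag{1.2}$$

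The function in parentheses is $0$ where the gradient vanishes. Both sides take values in $[0,\infty]$.

For 2-moderate $\kappa$ and $p=1,2$, the Bochner inequality $\mathsf{BE}_p(\kappa,N)$ is equivalent to the corresponding gradient estimate [ERST, §§3.1–3.2]. The space is *tamed* by $\kappa$ if $\mathsf{BE}_1(\kappa,\infty)$ holds. Apart from these equivalences, the only property of $p$-moderate distributions we use is $\sup_{t\le1}\|Q^p_t1\|_\infty<\infty$.

### Previous results

Jensen's inequality gives $\mathsf{GE}_1(\kappa,\infty)\Rightarrow\mathsf{GE}_p(\kappa,\infty)$. The converse is called self-improvement. To my knowledge, the best previous results are the following.

* For constant $\kappa$ and $p=2$ it is due to Bakry [Ba] and, on Dirichlet spaces, to Savaré [Sa].
* For $p=2$ and a signed measure $\kappa$ in the extended Kato class it is proved in [ERST, Theorem 1.3 and §6]. Later work on tamed spaces [Br, EKX, Kw2, BRRT] also assumes that $\kappa$ is a measure of Kato or Dynkin type.
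* For $p>2$ and constant $\kappa$, Han [H] proved it on metric measure spaces under an a priori second-order assumption. He requires a dense algebra of test functions $f$ for which $\Gamma(f)$ has a measure-valued Laplacian.
* On spaces already known to be RCD, Braun, Habermann and Sturm [BHS] proved independence of the exponent for function-valued bounds.

### New results

For $1<p<\infty$ we use the following hypothesis.

**(H$_p$)** There are $\lambda\ge0$ and a Borel function $h:X\to(0,\infty)$ such that $Q^p_th\le e^{\lambda t}h$ a.e. for all $t$, and $\mathcal W=\{f\in\mathcal F:\int|\nabla f|^ph\,dm<\infty\}$ is dense in $\mathcal F$.

By Lemma 2.3, it holds in each of these cases:

* **(a)** $p\le2$ and $Q^p_t$ is exponentially bounded on $L^2$. This includes every $p$-moderate $\kappa$.
* **(b)** $\kappa$ is $p$-moderate and $\{f\in\mathcal F:|\nabla f|\in L^p\}$ is dense in $\mathcal F$.

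For $N\in[1,\infty]$ put

$$N_q=N-1+\frac1{q-1}\quad(q>1),\qquad N_1=\infty .$$

In particular $N_2=N$.

**Theorem A.** *Let $\kappa\in\mathcal F^{-1}_{\rm qloc}$, $1<p<\infty$ and $N\in[1,\infty]$, and assume* (H$_p$). *Then $\mathsf{GE}_p(\kappa,N_p)$ implies $\mathsf{GE}_q(\kappa,N_q)$ for every $q\in[1,\infty)$. It also implies that $|\nabla f|\in\mathcal F$ for every $f\in D(L)$, with*

$$(p-1)\,\mathcal E(|\nabla f|)\le2p\|Lf\|_2^2+2\lambda\,\mathcal E(f).\tag{1.3}$$

**Corollary B.** *For every 2-moderate $\kappa\in\mathcal F^{-1}_{\rm qloc}$,*

$$\mathsf{BE}_2(\kappa,\infty)\iff\mathsf{GE}_2(\kappa,\infty)\iff\mathsf{GE}_1(\kappa,\infty)\iff\mathsf{BE}_1(\kappa,\infty).$$

*Moreover, $\mathsf{BE}_2(\kappa,N)\iff\mathsf{GE}_p(\kappa,N_p)$ for every $p\in(1,2]$, and for every $p>2$ for which* (H$_p$) *holds.*

Thus the assumptions that $\kappa$ be a measure and of Kato type can both be removed from Theorem 1.3 of [ERST].

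**Theorem C (sharpness).**

1. *On $\mathbb R^N$, $\mathsf{GE}_q(0,N')$ fails for every $N'<N_q$.*
2. *Theorem A is false without* (H$_p$).
3. *There is a compact, regular, strongly local Dirichlet space with carré du champ, in which functions with bounded gradient are dense, with the following properties. The estimate $\||\nabla P_tf|\|_\infty\le\||\nabla f|\|_\infty$ holds for all $f\in\mathcal F$ and $t>0$. But $\mathsf{GE}_p(K,\infty)$ fails for all $p<\infty$ and $K\in\mathbb R$.*

By part 1, the implication $\mathsf{BE}_2(\kappa,N)\Rightarrow\mathsf{BE}_1(\kappa,N)$ stated in the 2020 arXiv version of [ERST] cannot hold with finite $N$. Theorem A supplies the correct dimensional statement. On smooth manifolds, the parameter $N_q$ appears in Kuwada's gradient estimates [Kd].

### Method

Bakry's argument applies the Bochner inequality to polynomials in test functions. In our setting the Laplacian of such a polynomial is a priori only in $L^1+L^2$, so the Bochner inequality does not apply to it. Also, $\kappa$ cannot be separated from the Laplacian as a measure.

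Section 2 builds a calculus that never separates the two. Section 3 contains the key step: a pointwise Bochner inequality for such rough functions, obtained by truncating the difference quotients in (1.2). Section 4 then uses the polynomial of Bakry and Savaré, and Section 5 integrates the resulting inequality along the diffusion.

## 2. A calculus adapted to $\kappa$

### Standard facts

We use the following facts from [FOT, CF, MR, Kw1]. By quasi-homeomorphism we may assume that $\mathcal E$ is regular. Functions are taken quasi-continuous whenever they have such a version. Let $\Omega$ be quasi-open. An *exhaustion* of $\Omega$ is an increasing sequence of quasi-open sets $U_k$ whose union is $\Omega$ up to a polar set.

**(S1)** The part form $(\mathcal E,\mathcal F_\Omega)$ is quasi-regular, and its process is $B$ killed at $\tau_\Omega$. For an exhaustion, $\tau_{U_k}\uparrow\tau_\Omega$ and $\bigcup_k\mathcal F_{U_k}$ is dense in $\mathcal F_\Omega$.

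**(S2)** Let $\mathcal F_{\rm loc}(\Omega)$ consist of the functions that agree with elements of $\mathcal F$ on the sets of an exhaustion. For such $u$, the process $u(B)$ is continuous on $[0,\tau_\Omega)$. Both $\Gamma(u)$ and the local martingale $M^{[u]}$ are defined by locality and obey the chain rule. Moreover $d\langle M^{[u]},M^{[v]}\rangle=\Gamma(u,v)(B)\,dt$.

**(S3)** Positive continuous additive functionals $C^\mu$ of the killed process correspond to smooth measures $\mu$ on $\Omega$. Such a measure is finite on the sets of some exhaustion. For quasi-open $U\subset\Omega$, with killed semigroup $P^U$,
$$\mathbb E_{\varphi m}\,C^\mu_{t\wedge\tau_U}=\int_0^t\!\!\int P^U_s\varphi\,d\mu\,ds.$$

**(S4)** Time reversal $r_t$ preserves $\mathbb P_m$ on $\{t<\zeta\}$. On that event, for $\chi\in\mathcal F$ and $s\le t$, the Lyons–Zheng formula holds:
$$\chi(B_s)-\chi(B_0)=\tfrac12M^{[\chi]}_s-\tfrac12\big(M^{[\chi]}_t-M^{[\chi]}_{t-s}\big)\circ r_t.$$
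Since there is no killing inside $X$, we have $\int\chi^2\,\mathbb P_x(\zeta\le t)\,dm=o(t)$, and there are bounded stopping times $\sigma_j<\zeta$ increasing to $\zeta$.

**(S5)** For a quasi-regular form, a 1-excessive function dominated by an element of the form domain lies in that domain and is the 1-potential of a smooth measure [MR, III.1 and VI.2]. Suppose $v\in\mathcal F_\Omega$ and $\mathcal E(v,\eta)=-\int\eta\,d\mu$ for a signed smooth measure $\mu$ and all $\eta$ supported in the sets of a nest associated with $\mu$. Then $v(B_t)-v(B_0)=M^{[v]}_t+C^\mu_t$ for $t<\tau_\Omega$ [FOT, Theorem 5.4.2].

### The classes $\mathcal S_\alpha$

Let $\mathcal S_\alpha(\Omega)$ be the set of $u\in\mathcal F_{\rm loc}(\Omega)$ for which there is a signed smooth measure $\mu$ on $\Omega$ with

$$d\big(e^{-\alpha A_t}u(B_t)\big)=e^{-\alpha A_t}\big(dM^{[u]}_t+dC^\mu_t\big)\quad\text{on }[0,\tau_\Omega).\tag{2.1}$$

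Write the Lebesgue decomposition as $\mu=(\ell_\alpha u)\,m+\mu^\perp$. Then $dC^\mu=\ell_\alpha u(B)\,dt+dC^{\mu^\perp}$. The last term is singular with respect to $dt$, because $B$ spends no time in $m$-null sets. Formally, $\mu=(L-\alpha\kappa/2)u$.

The functional $C^\mu$ is determined by (2.1). Hence the definition is compatible with restriction to smaller quasi-open sets, and it can be checked along an exhaustion.

**Lemma 2.1.** *The set $\mathcal S_\alpha(\Omega)$ is a vector space and $\ell_\alpha$ is linear. Moreover:*

1. *Constants and $D(L)$ lie in $\mathcal S_0(X)$, with $\ell_01=0$ and $\ell_0f=Lf$.*
2. *If $u\in\mathcal S_\alpha$ and $v\in\mathcal S_\beta$, then $uv\in\mathcal S_{\alpha+\beta}$ and $\ell_{\alpha+\beta}(uv)=u\ell_\beta v+v\ell_\alpha u+\Gamma(u,v)$.*
3. *If $u\in\mathcal S_\alpha$ and $u>0$ q.e., then $u^r\in\mathcal S_{r\alpha}$ and $\ell_{r\alpha}(u^r)=ru^{r-1}\ell_\alpha u+\frac{r(r-1)}2u^{r-2}\Gamma(u)$.*
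4. *$e^{-\alpha\psi_n}\in\mathcal S_\alpha(G_n)$.*

*Proof.* Part 1 is Dynkin's formula. Parts 2 and 3 follow from Itô's formula and (S2). For part 4, apply Itô's formula to the following consequence of (1.1):
$$e^{-\alpha A_t}e^{-\alpha\psi_n(B_t)}=\exp\Big(-\alpha\psi_n(B_0)-\alpha M^{[\psi_n]}_t-\alpha\int_0^t\psi_n(B_s)\,ds\Big).\qquad\square$$

From now on fix $p\in(1,\infty)$ and put $Z_t=e^{-pA_t}1_{\{t<\zeta\}}$. Call $\omega\ge0$ *supermedian* if it is finite a.e. and, for some $\lambda'\ge0$, satisfies $Q^p_t\omega\le e^{\lambda't}\omega$ a.e. for all $t$.

**Lemma 2.2.** *Every supermedian $\omega$ has a version in $\mathcal S_p(X)$. For this version, $e^{-\lambda't}Z_t\omega(B_t)$ is a right-continuous $\mathbb P_{\varphi m}$-supermartingale whenever $\varphi\ge0$ and $\int\varphi(1+\omega)\,dm<\infty$.*

*Proof.* Fix $G=G_n$ and $\psi=\psi_n$, and write $M=M^{[\psi]}$. Set
$$v=(e^{p\psi}\omega)^{1/2},\qquad V=\frac{\lambda'}2+\frac p2|\psi|+\frac{p^2}4\Gamma(\psi)\in L^1+L^\infty .$$
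By (1.1), on $\{t<\tau_G\}$,
$$e^{-\int_0^tV(B_s)ds}\,v(B_t)\le\big(e^{p\psi(B_0)-\lambda't}Z_t\omega(B_t)\big)^{1/2}\big(e^{pM_t-p^2\langle M\rangle_t/2}\big)^{1/2}.$$
By Cauchy–Schwarz, the $\mathbb P_x$-expectation of the left side over $\{t<\tau_G\}$ is at most $v(x)$ for a.e. $x$. In other words, $v$ is decreased by the semigroup of the Dirichlet form
$$\mathcal E^V(u)=\mathcal E(u)+\int Vu^2\,dm\quad\text{on }\mathcal F_G\cap L^2(Vm).$$
This form is quasi-regular and has the same polar sets in $G$ as $\mathcal E$.

Let $\gamma$ be its 1-resolvent applied to a strictly positive $g\in L^2(G)$. Then $\gamma>0$ q.e. on $G$. The function $v_k=v\wedge k\gamma$ is 1-excessive. By (S5) it lies in $D(\mathcal E^V)$ and is the 1-potential of a smooth measure $\nu_k$. The second part of (S5), with $\mu=(1+V)v_km-\nu_k$, gives $v_k\in\mathcal S_0(G)$.

Write $\mathcal E^V_1=\mathcal E^V+\|\cdot\|_2^2$. Since $v_k$ is 1-excessive and $\gamma-v_k/k\ge0$,
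$$\mathcal E^V_1(v_k/k)\le\mathcal E^V_1(v_k/k,\gamma)=\int g\,\big((v/k)\wedge\gamma\big)\,dm\longrightarrow0.$$
So $v_k/k\downarrow0$ q.e., and the sets $\{v_k<k\gamma\}$ exhaust $G$. On the $k$-th set $v=v_k$ a.e. Hence $v$ has a version in $\mathcal S_0(G)$.

Lemma 2.1 now gives $\omega=v^2e^{-p\psi}\in\mathcal S_p(G_n)$ for every $n$, so $\omega\in\mathcal S_p(X)$. The last assertion follows from the Markov property and continuity of $Z\omega(B)$ on $[0,\zeta)$. $\square$

**Lemma 2.3.** *Each of* (a) *and* (b) *implies* (H$_p$). *Under* (H$_p$), *for $q\in\{1,p\}$, $Q^q_t$ is strongly continuous on $L^2(m)$ with norm at most $e^{\lambda qt/p}$. Also, $Q^p_t$ is strongly continuous on $L^1(hm)$ with norm at most $e^{\lambda t}$.*

*Proof.* If $\kappa$ is $p$-moderate, then $Q^p_t$ is exponentially bounded on $L^\infty$, hence on $L^2$ by symmetry and interpolation.

Take $h=\int_0^\infty e^{-\lambda t}Q^p_tg\,dt$ with $\lambda$ large. In case (b) choose $g=1$, so that $h$ is bounded. In case (a) choose $0<g\in L^2$, so that $h\in L^2$. By Lemma 2.2, $h$ is quasi-continuous and finite q.e. Thus $X$ has an exhaustion by sets $U_k$ of finite measure on which $h$ is bounded. Since $p\le2$, we have $\mathcal F_{U_k}\subset\mathcal W$, and (S1) gives density.

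Now assume (H$_p$). Jensen's inequality gives $Q^q_th^{q/p}\le e^{\lambda qt/p}h^{q/p}$, and the Schur test gives the $L^2$ bound. For $0\le v\in\mathcal F$, Fatou's lemma gives $\liminf_{t\to0}\langle Q^q_tv,v\rangle\ge\|v\|_2^2$. Together with the norm bound this yields $Q^q_tv\to v$ in $L^2$, and strong continuity follows by density.

The $L^1(hm)$ bound follows from symmetry. Strong continuity there follows from Scheffé's lemma applied to $0\le v\in L^2(m)\cap L^1(hm)$. $\square$

## 3. Localizing the gradient estimate

**Lemma 3.1.** *Let $U\subset G_n$ be quasi-open, $\chi\in\mathcal F_U$ and $\delta>0$. Put $\sigma=\tau_U\wedge\inf\{t:|A_t|\ge1\}$. Then*
$$\int_{\{\chi>\delta\}}\mathbb P_x(\sigma\le t)\,dm=o(t)\qquad(t\to0).$$

*Proof.* Let $g\in\mathcal F$ and $\varepsilon>0$, and let $\vartheta(r)=r^2/(1+r)$, a convex function. Stop $M^{[g]}$ when its bracket reaches $1$, and apply the fourth-moment Burkholder inequality and then Jensen's inequality. This gives
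$$\mathbb P_m\Big(\sup_{s\le t}|M^{[g]}_s|\ge\varepsilon\Big)\le C_\varepsilon\,\mathbb E_m\vartheta\big(\langle M^{[g]}\rangle_t\big)\le C_\varepsilon\int\vartheta(t\Gamma(g))\,dm=o(t).$$
By (S4), also $\mathbb P_m(t<\zeta,\ \sup_{s\le t}|g(B_s)-g(B_0)|\ge\varepsilon)=o(t)$.

By (S4) we may discard the event $\{\zeta\le t\}$. If $\chi(B_0)>\delta$ and $\tau_U\le t<\zeta$, then $\chi(B)$ moves by more than $\delta$ before time $t$. If $|A|$ reaches $1$ by time $t$ and before $\tau_U$, then by (1.1) one of
$$\sup_{s\le t}|\psi_n(B_s)-\psi_n(B_0)|,\qquad\sup_{s\le t}|M_s^{[\psi_n]}|,\qquad\int_0^t|\psi_n|(B_s)\,ds$$
is at least $1/3$. The last event has $\mathbb P_m$-measure at most $9t^2\|\psi_n\|_2^2$. The others were estimated above. $\square$

**Proposition 3.2.** *Assume $\mathsf{GE}_p(\kappa,N_p)$. Let $F\in\mathcal F$ and $w\in L^1+L^2$ satisfy $\mathcal E(F,\eta)=-\int w\eta\,dm$ for all bounded $\eta\in\mathcal F$. Suppose that $u=|\nabla F|^p$ is dominated on $X$ by a supermedian function $\omega$. Let $\Omega$ be a quasi-open set such that $u\in\mathcal S_p(\Omega)$, $u>0$ q.e. on $\Omega$, and $w\in\mathcal F_{\rm loc}(\Omega)$. Then*

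$$\ell_pu\ge p|\nabla F|^{p-2}\Big(\Gamma(F,w)+\frac2{N_p}w^2\Big)\quad\text{a.e. on }\Omega.\tag{3.1}$$

*Proof.* Let $\mu$ be the measure in (2.1). Up to a polar set, $\Omega$ is a countable union of quasi-open sets $U$ with the following properties:

* $U\subset G_n$ for some $n$, and $m(U)+|\mu|(U)<\infty$;
* $u$ and $w$ agree on $U$ with elements of $\mathcal F$;
* $u$, $1/u$, $|w|$ and $\omega$ are at most some constant $c$ on $U$.

Each $U$ is covered a.e. by countably many sets $U'=\{\chi>\delta\}$ with $\chi\in\mathcal F_U$ and $\delta>0$. Fix $U$ and $U'$, and let $\sigma$ be as in Lemma 3.1.

Let $\eta\in\mathcal F$ be bounded and nonnegative and vanish q.e. outside $U'$. Put $\varphi=\eta u^{(2-p)/p}\in L^1\cap L^\infty$. We shall use the following fact:

$$v_t\to v\text{ in }L^1+L^2,\ \ s_t\to0\quad\Longrightarrow\quad v_t(B_{s_t})\to v(B_0)\text{ in }L^1(\mathbb P_{\varphi m}).\tag{3.2}$$

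It holds because the maps $v\mapsto v(B_s)$ are uniformly bounded between these spaces and converge as $s\to0$ for $v\in C_c(X)$.

Put $w_t=(P_tF-F)/t\in\mathcal F$. The hypothesis on $w$ gives $LP_sF=P_sw$. Hence $w_t=\frac1t\int_0^tP_sw\,ds\to w$ in $L^1+L^2$. By convexity,
$$|\nabla P_tF|^p\ge u+pt|\nabla F|^{p-2}\Gamma(F,w_t)\quad\text{on }\Omega.$$

Choose a bounded $\theta\in C^1(\mathbb R)$ with $0\le\theta'\le1$ and $\theta(r)=r$ for $|r|\le c+1$. Multiply (1.2) by $\varphi\theta'(w_t)/t$ and integrate. We obtain

$$p\int\eta\,\Gamma(F,\theta(w_t))\,dm+\frac{2p}{N_p}R_t\le\int\varphi\,\theta'(w_t)\,\frac{Q^p_tu-u}t\,dm,\tag{3.3}$$

where
$$R_t=\int_0^1\mathbb E_{\varphi m}\Big[\theta'(w_t(B_0))\,Z_{ts}\,\big(|\nabla P_{t-ts}F|^{p-2}(P_{t-ts}w)^2\big)(B_{ts})\Big]ds.$$
We let $t\to0$ in each term.

*The first term.* Integration by parts gives
$$\int\eta\,\Gamma(F,\theta(w_t))\,dm=-\int\theta(w_t)\big(2w\eta+\Gamma(F,\eta)\big)\,dm.$$
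The function in parentheses is integrable and vanishes a.e. outside $U$, and $\theta$ is bounded. So we may pass to the limit. Since $w$ agrees on $U$ with an element of $\mathcal F$, we may then integrate by parts back. The limit is $\int\eta\,\Gamma(F,w)\,dm$.

*The second term.* By (3.2) and Fatou's lemma, $\liminf R_t\ge\int\eta w^2\,dm$.

*The right side.* Split $Q^p_tu$ according to whether $\sigma\le t$. By continuity of paths, $Z_\sigma\omega(B_\sigma)\le e^pc$. Optional stopping and Lemmas 2.2 and 3.1 therefore give
$$\mathbb E_{\varphi m}[Z_tu(B_t);\sigma\le t]\le e^{\lambda't}\,\mathbb E_{\varphi m}[Z_\sigma\omega(B_\sigma);\sigma\le t]=o(t).$$

The martingale in (2.1), stopped at $\sigma$, is square integrable. Since $Zu(B)\ge0$, for a.e. $x\in U$ we get
$$\mathbb E_x[Z_tu(B_t);t<\sigma]-u(x)\le\mathbb E_x\int_0^{t\wedge\sigma}Z_s\,\ell_pu(B_s)\,ds+e^p\,\mathbb E_xC^{|\mu^\perp|}_{t\wedge\tau_U}.$$
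Integrate this against $\varphi\theta'(w_t)/t$. The first term tends to $\int\varphi\,\ell_pu\,dm$, by (3.2) applied to $1_U\ell_pu\in L^1$. In the second term use $\theta'\le1$ and (S3). As $\varphi$ is bounded and quasi-continuous on $U$, we have $P^U_s\varphi\to\varphi$ boundedly q.e. on $U$. So the upper limit of the second term is at most $e^p\int\varphi\,d|\mu^\perp|$.

Altogether, (3.3) yields
$$\int\varphi\Big[p|\nabla F|^{p-2}\Big(\Gamma(F,w)+\frac2{N_p}w^2\Big)-\ell_pu\Big]dm\le e^p\int\varphi\,d|\mu^\perp|.$$
Take $\eta=((\chi-\delta)^+\wedge1)\,\beta$ with arbitrary $0\le\beta\in\mathcal F\cap C_c(X)$. By regularity, we obtain an inequality between measures on $U'$. The right-hand measure is singular with respect to $m$, so the bracket is nonpositive a.e. on $U'$. $\square$

## 4. The improved Bochner inequality

In Sections 4 and 5 we assume (H$_p$) and $\mathsf{GE}_p(\kappa,N_p)$. We call a measure $\nu=\varphi m$ *admissible* if $0\le\varphi\le h$ and $\varphi\in L^1\cap L^\infty$.

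Give $\mathcal W$ the norm $\|f\|_{\mathcal F}+\||\nabla f|\|_{L^p(hm)}$. By (1.2) and Lemma 2.3, $P_t$ has norm at most $e^{\lambda t/p}$ on $\mathcal W$. Define
$$\mathcal D=\operatorname{span}\Big\{\int_0^\infty\beta(s)P_sf\,ds:\ f\in\mathcal W\cap L^\infty,\ \beta\in C_c^\infty(0,\infty)\Big\}.$$
Then $\mathcal D\subset\mathcal W\cap L^\infty\cap D(L)$. By truncation and (H$_p$), $\mathcal D$ is dense in $\mathcal F$. The operators $P_t$ and $L$ act by translating and differentiating $\beta$. Hence they preserve $\mathcal D$, and for $f\in\mathcal D$ the curve $t\mapsto P_tf$ is smooth in $\mathcal W$ on $[0,\infty)$.

**Lemma 4.1.** *Let $f\in\mathcal D$ and $u=|\nabla f|^p$. Let $\nu$ be admissible, and put $\lambda'=\lambda+1$.*

1. *$u\in\mathcal S_p(X)$, and $u$ is dominated by a supermedian function.*
2. *In (2.1) for $u$, we have $dC^\mu\ge\ell_pu(B)\,dt$, $\mathbb P_\nu$-a.s.*
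3. *The quantity $\mathbb E_\nu[e^{-\lambda'\sigma}Z_\sigma u(B_\sigma)]$ is bounded uniformly over bounded stopping times $\sigma$. It tends to $0$ along any sequence of them increasing to $\zeta$.*

*Proof.* On $L^1(hm)$ put $T_t=e^{-\lambda't}Q^p_t$ and $R=\int_0^\infty T_t\,dt$. Note that $\|T_t\|\le e^{-t}$. By (1.2),
$$\frac{u-T_tu}t\le\frac{u-e^{-\lambda't}|\nabla P_tf|^p}t\longrightarrow k:=\lambda'u-p|\nabla f|^{p-2}\Gamma(f,Lf)\quad\text{in }L^1(hm).$$
Apply the positive operator $\int_0^sT_r\,dr$ and let $t\to0$. This gives

$$u-T_su\le\int_0^sT_rk\,dr=Rk-T_sRk.\tag{4.1}$$

So $\omega_0=Rk-u$ satisfies $T_s\omega_0\le\omega_0$. Letting $s\to\infty$ shows $\omega_0\ge0$. Thus $u=Rk^+-(Rk^-+\omega_0)$ is a difference of supermedian functions, and $u\le\omega:=R|k|$. Lemma 2.2 proves part 1.

By (4.1) and the Markov property,
$$e^{-\lambda't}Z_tu(B_t)+\int_0^te^{-\lambda's}Z_sk(B_s)\,ds$$
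is a $\mathbb P_\nu$-submartingale. Its finite-variation part on $[0,\zeta)$ is therefore nondecreasing. Taking the part singular to $dt$ gives $dC^{\mu^\perp}\ge0$. This proves part 2.

The same process with $(u,k)$ replaced by $(\omega,|k|)$ is a right-continuous martingale, closed by the integrable variable $\int_0^\zeta e^{-\lambda's}Z_s|k|(B_s)\,ds$. Optional stopping gives
$$\mathbb E_\nu[e^{-\lambda'\sigma}Z_\sigma u(B_\sigma)]\le\mathbb E_\nu\int_{\sigma\wedge\zeta}^\zeta e^{-\lambda's}Z_s|k|(B_s)\,ds,$$
which proves part 3. $\square$

The next inequality is a counterpart of the dimensional self-improvements in [BQ, St2].

**Proposition 4.2.** *Let $f\in\mathcal D$, $\rho=|\nabla f|$ and $O=\{\rho>0\}$. Then $\rho\in\mathcal S_1(O)$. On $O$ put*
$$a=\frac{\Gamma(f,\rho)}\rho,\qquad\mathcal R=2\rho\,\ell_1\rho-2\Gamma(f,Lf)-\big(\Gamma(\rho)-a^2\big).$$
*Then $\mathcal R\ge0$ a.e. on $O$. If $N<\infty$, then also $(2Lf-a)^2\le(N-1)\mathcal R$ a.e. on $O$.*

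*Proof.* The first assertion follows from Lemmas 4.1 and 2.1.

*Step 1: a polynomial perturbation.* Let $g\in\mathcal D$. For $\varepsilon\in\{1,2\}$ let
$$\Omega_\varepsilon=O\cap\{|\nabla(f+\varepsilon g)|>0\}\cap\{|\nabla(f-\varepsilon g)|>0\}.$$
These two quasi-open sets cover $O$ a.e., because a nonzero, nonnegative polynomial of degree at most two has at most one zero. On $\Omega_\varepsilon$, the functions $\Gamma(f)$ and $\Gamma(f\pm\varepsilon g)$ lie in $\mathcal S_2$ by the power rule. Hence so do $\Gamma(g)$ and $c:=\Gamma(f,g)$.

For $x_1,x_2\in\mathbb Q$ put
$$F=f+fg-x_2f-x_1g,\qquad\alpha=1+g-x_2,\qquad\beta=f-x_1.$$
The weak Laplacian and the carré du champ of $F$ are
$$w=\alpha Lf+\beta Lg+c\in L^1+L^2,\qquad\gamma:=\Gamma(F)=\alpha^2\rho^2+2\alpha\beta c+\beta^2\Gamma(g).$$
We have $\gamma\in\mathcal S_2(\Omega_\varepsilon)$ and $w\in\mathcal F_{\rm loc}(\Omega_\varepsilon)$. Also $|\nabla F|^p\le C(|\nabla f|^p+|\nabla g|^p)$ is dominated by a supermedian function. So Proposition 3.2 applies on $\Omega_\varepsilon\cap\{\gamma>0\}$. By the power rule it reads

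$$\ell_2\gamma-2\Gamma(F,w)+(p-2)\frac{\Gamma(\gamma)}{4\gamma}\ge\frac{4w^2}{N_p}.\tag{4.2}$$

Expand (4.2) by Lemma 2.1. At almost every point, both sides are continuous functions of $(x_1,x_2)$ on the set where $\gamma>0$. We may therefore replace $(x_1,x_2)$ by the values of $(f,g)$ at that point. Then $\alpha=1$, $\beta=0$, $\gamma=\rho^2$ and $w=Lf+c$. The product rule gives

$$\begin{aligned}
\ell_2\gamma&=\ell_2(\rho^2)+2\rho^2Lg+2cLf+2\Gamma(f,c)+4\rho\Gamma(g,\rho)+2c^2+2\rho^2\Gamma(g),\\
\Gamma(F,w)&=\Gamma(f,Lf)+\rho^2Lg+cLf+\Gamma(f,c),\\
\frac{\Gamma(\gamma)}{4\gamma}&=\Big|\nabla\rho+\rho\nabla g+\frac c\rho\nabla f\Big|^2.
\end{aligned}$$

The vector notation refers to the pointwise inner product $\Gamma$.

Let $\perp$ denote the component orthogonal to the unit vector $\nabla f/\rho$. The components of $\nabla\rho$ and $\rho\nabla g$ along that vector are $a$ and $c$. Also $\ell_2(\rho^2)=2\rho\,\ell_1\rho+\Gamma(\rho)$. Completing squares, (4.2) becomes

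$$\mathcal R+(p-1)(a+2c)^2+p\,\big|(\nabla\rho+\rho\nabla g)^\perp\big|^2\ge\frac{(2Lf+2c)^2}{N_p}\quad\text{a.e. on }O.\tag{4.3}$$

*Step 2: optimization.* Inequality (4.3) involves only first derivatives of $g$. By density it holds for all $g\in\mathcal F$, and by locality for all $g\in\mathcal F_{\rm loc}(O)$.

Take $g=sf-\log\rho$ with $s\in\mathbb Q$. The orthogonal term vanishes, and $a+2c=2s\rho^2-a$. Put $D=2Lf-a$. It follows that, a.e. on $O$,
$$\mathcal R+(p-1)z^2\ge\frac{(D+z)^2}{N_p}\qquad\text{for all }z\in\mathbb R.$$

Taking $z=0$ gives $\mathcal R\ge0$. For $1<N<\infty$, the choice $z=D/((p-1)(N-1))$ gives $\mathcal R\ge D^2/(N-1)$. For $N=1$ the terms quadratic in $z$ cancel, which forces $D=0$. $\square$

## 5. Proofs of Theorem A and Corollary B

Fix an admissible $\nu=\varphi m$, and write $[v]_s=e^{-A_s}v(B_s)1_{\{s<\zeta\}}$. We first note that

$$(s,v)\mapsto[v]_s\quad\text{is continuous from }[0,\infty)\times L^2(m)\text{ to }L^1(\mathbb P_\nu).\tag{5.1}$$

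Indeed, $\mathbb E_\nu|[v]_s|\le e^{\lambda s/p}\|\varphi\|_2\|v\|_2$, so it suffices to treat a fixed $0\le v\in\mathcal F$. The function $s\mapsto\mathbb P_\nu(\zeta>s)=\int P_s\varphi\,dm$ is continuous. Hence $[v]$ is a.s. continuous at each fixed time. Its expectation is continuous by Lemma 2.3, and Scheffé's lemma gives (5.1).

Let $\Psi\in C^2[0,\infty)$ satisfy $\Psi(0)=\Psi'(0)=0$ and $0\le\Psi''\in C_c(0,\infty)$. Put
$$c_\Psi(y)=2\Big(\frac{(N-1)y}{\Psi'(y)}+\frac1{\Psi''(y)}\Big)^{-1},$$
with $c_\Psi(y)=0$ if $\Psi''(y)=0$ or $N=\infty$. This function is continuous, since $0\le c_\Psi\le2\Psi''$.

**Step 1: a fixed function.** Let $f\in\mathcal D$ and use the notation of Proposition 4.2. Put $Y_s=[\rho]_s$ and $b=1_O\,\Gamma(f,Lf)/\rho$. Then $|b|\le|\nabla Lf|\in L^2$.

The process $Y^p=Z\rho^p(B)$ is a continuous semimartingale on $[0,\zeta)$. The function $r\mapsto\Psi(r^{1/p})$ is $C^2$, nondecreasing, and zero near $0$. Apply Itô's formula, Lemma 4.1(2), and the power rule on $O$. They show that the differential of the finite-variation part of $\Psi(Y)$ is at least
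$$\Big(\Psi'(Y_s)[\ell_1\rho]_s+\tfrac12\Psi''(Y_s)\,[\,|\nabla\rho|\,]_s^2\Big)ds.$$
Since $\Gamma(\rho)\ge a^2$, we have $\ell_1\rho\ge b+\mathcal R/(2\rho)$. So the coefficient of $ds$ is at least
$$\Psi'(Y_s)[b]_s+\tfrac12e^{-2A_s}\Big(\frac{\Psi'(Y_s)}{Y_s}\mathcal R(B_s)+\Psi''(Y_s)a^2(B_s)\Big)\ \ge\ \Psi'(Y_s)[b]_s+c_\Psi(Y_s)[Lf]_s^2.$$
For $N<\infty$, the last step is Cauchy–Schwarz applied to $2|Lf|\le\sqrt{(N-1)\mathcal R}+|a|$.

Choose bounded stopping times $\sigma_j<\zeta$ that increase to $\zeta$ and reduce the local martingale part of $\Psi(Y)$. By Lemma 4.1(3), $Y_{s\wedge\sigma_j}$ is bounded in $L^p(\mathbb P_\nu)$ and tends to $0$ in measure on $\{\zeta\le s\}$. Hence $Y_{s\wedge\sigma_j}\to Y_s$ in $L^1(\mathbb P_\nu)$. Since $\Psi$ is Lipschitz, we obtain for $s<s'$

$$\mathbb E_\nu\Psi(Y_{s'})-\mathbb E_\nu\Psi(Y_s)\ge\int_s^{s'}\mathbb E_\nu\Big(\Psi'(Y_r)[b]_r+c_\Psi(Y_r)[Lf]_r^2\Big)dr.\tag{5.2}$$

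**Step 2: along the heat flow.** Fix $t>0$ and $f\in\mathcal D$. Put $f_r=P_{t-r}f$, and let $b_r$ be the function $b$ associated with $f_r$. For $s,r\in[0,t]$ put $Y(s,r)=[\,|\nabla f_r|\,]_s$ and
$$I(s,r)=\mathbb E_\nu\Psi(Y(s,r)),\qquad J(s,r)=\mathbb E_\nu\big(\Psi'(Y(s,r))[b_r]_s\big),$$
$$K(s,r)=\mathbb E_\nu\big(c_\Psi(Y(s,r))[Lf_r]_s^2\big).$$

The function $J$ is continuous. To see this, put $Y_\pm=[\,|\nabla(f_r\pm Lf_r)|\,]_s$. The integrand of $J$ equals $\Psi'(Y)(Y_+^2-Y_-^2)/(4Y)$, so it is continuous in measure by (5.1). It is dominated by $\|\Psi'\|_\infty[\,|\nabla Lf_r|\,]_s$, which is continuous in $L^1$.

By (5.1) and Fatou's lemma, $K$ is lower semicontinuous. Since $\partial_r\Gamma(f_r)=-2\Gamma(f_r,Lf_r)$ in $L^1$, the chain rule gives $\partial_rI=-J$.

For a partition $(t_i)$ of $[0,t]$, apply (5.2) to $f_{t_i}$ on $[t_i,t_{i+1}]$. This gives
$$I(t_{i+1},t_{i+1})-I(t_i,t_i)\ge\int_{t_i}^{t_{i+1}}\big(J(s,t_i)-J(t_{i+1},s)+K(s,t_i)\big)\,ds.$$
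Sum over $i$ and let the mesh tend to zero. We get

$$\int\Psi(|\nabla P_tf|)\,d\nu+\int_0^t\mathbb E_\nu\Big(c_\Psi\big([\,|\nabla P_{t-s}f|\,]_s\big)\,[LP_{t-s}f]_s^2\Big)ds\le\mathbb E_\nu\Psi\big([\,|\nabla f|\,]_t\big).\tag{5.3}$$

By density, (5.3) extends to all $f\in\mathcal F$. Indeed, the first and last terms are continuous on $\mathcal F$ by (5.1), and the middle term is lower semicontinuous by Fatou's lemma.

**Step 3: the choice of $\Psi$.** For $q>1$ take $\Psi_j''(y)=\chi_j(y)\,q(q-1)y^{q-2}$, where $\chi_j\in C_c(0,\infty)$ and $0\le\chi_j\uparrow1$. Then $\Psi_j(y)\uparrow y^q$, and
$$c_{\Psi_j}(y)\to\frac{2q}{N_q}\,y^{q-2}\qquad(y>0).$$
Monotone convergence and Fatou's lemma turn (5.3) into $\mathsf{GE}_q(\kappa,N_q)$ integrated against $\nu$. Since $\nu$ is an arbitrary admissible measure, the estimate holds a.e.

For $q=1$, take $\Psi_j(y)\uparrow y$ and drop the middle term of (5.3).

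**Step 4: regularity.** Let $f\in D(L)$ and $\rho=|\nabla f|$. By $\mathsf{GE}_1$ we have $\rho\,Q^1_t\rho\ge\Gamma(f,P_tf)$. Hence
$$\langle\rho-Q^1_t\rho,\rho\rangle\le2\mathcal E(f,f-P_tf)\le2t\|Lf\|_2^2.$$
Young's inequality gives $pQ^1_t\rho\le Q^p_t\rho+(p-1)P_t\rho$. With Lemma 2.3 we obtain
$$(p-1)\langle\rho-P_t\rho,\rho\rangle\le2pt\|Lf\|_2^2+(e^{\lambda t}-1)\|\rho\|_2^2.$$
Divide by $t$ and let $t\to0$. This gives $\rho\in\mathcal F$ and (1.3), and completes the proof of Theorem A. $\square$

**Proof of Corollary B.** A 2-moderate $\kappa$ satisfies (H$_p$) for $1<p\le2$. Combine Theorem A, Jensen's inequality, and the equivalences from [ERST] recalled in Section 1.

One convention needs checking. For $p=2$, [ERST] does not set the integrand in (1.2) to zero where the gradient vanishes. This makes no difference. Let $f\in D(L)$ and $\rho=|\nabla f|$, which lies in $\mathcal F$ by Theorem A. For bounded $\eta\in\mathcal F$, integration by parts gives
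$$2\Big|\int\eta\,(1-\rho/\varepsilon)^+Lf\,dm\Big|\le\int_{\{0<\rho<\varepsilon\}}\big(\rho|\nabla\eta|+|\eta||\nabla\rho|\big)\,dm\longrightarrow0\quad(\varepsilon\to0).$$
So $Lf=0$ a.e. on $\{\rho=0\}$. $\square$

**Remark.** Suppose that $\kappa$ is constant, $p\ge2$, and the algebra $\{f\in\mathcal F:f,|\nabla f|\in L^\infty\}$ is dense. We may then take $h=1$ and use this algebra in place of $\mathcal W\cap L^\infty$ in the definition of $\mathcal D$. The proof then needs (1.2) only for functions in this algebra, as in [H].

## 6. Proof of Theorem C

### Part 1

Differentiate $\mathsf{GE}_q(0,N')$ on $\mathbb R^N$ at $t=0$, for $f\in C_c^\infty$. Where $\nabla f\ne0$, this gives
$$|\nabla^2f|^2+(q-2)\big|\nabla|\nabla f|\big|^2\ge(\Delta f)^2/N'.$$
Choose $f$ with $\nabla f(0)=e_1$ and $\nabla^2f(0)=\operatorname{diag}(z,1,\dots,1)$. Then
$$(q-1)z^2+N-1\ge(z+N-1)^2/N'.$$
For $q>1$, the choice $z=1/(q-1)$ gives $N'\ge N_q$. For $q=1$, letting $z\to\infty$ gives $N'=\infty$.

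### Part 2

On $\mathbb R^3$ take $\kappa=1-\frac1{4|x|^2}$. This lies in $\mathcal F^{-1}_{\rm qloc}$ because the origin is polar.

By Hardy's inequality, $\|Q^1_t\|_{L^2\to L^2}\le e^{-t/2}$. On the other hand, $\sup_f\|\nabla P_tf\|_2/\|\nabla f\|_2=1$. So $\mathsf{GE}_1(\kappa,\infty)$ fails.

For $p>1$, the potential $p/(4|x|^2)$ exceeds the Hardy threshold. By the complete blow-up theorem of Baras and Goldstein [BG], $Q^p_tv=\infty$ a.e. for every $v\ge0$ that is not zero a.e. Hence $\mathsf{GE}_p(\kappa,\infty)$ holds trivially.

### Part 3

The idea of hiding a coefficient from the intrinsic metric by means of dense open sets goes back to Sturm [St1].

**The space.** Let $X=S^2\times S^1$, with coordinates $(y,x)$. Let $\nabla_y$ and $\Delta$ be the gradient and Laplacian of the unit sphere $S^2\subset\mathbb R^3$. Choose a dense sequence $(z_i)_{i\ge1}$ in $S^2$ and put
$$U_n(y)=2+\sum_{i\ge1}2^{-i}\log\frac5{|y-z_i|^2+1/n}.$$
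Writing $|y-z|^2=2s$, one computes
$$-\Delta\log(2s+\delta)=\frac{4s^2+4s\delta-4\delta}{(2s+\delta)^2}\le1.$$
So $U_n$ is smooth, $U_n\ge2$ and $\Delta U_n\le1$.

The increasing limit $U$ lies in $L^r$ for every $r<\infty$. It is lower semicontinuous and infinite at each $z_i$. Hence every set $\{U>k\}$ is open and dense. Define
$$a=1-\frac1U,\qquad dm=U^4\,dy\,dx,\qquad\Gamma(f)=U^{-4}|\nabla_yf|^2+af_x^2,$$
$$\mathcal F=\{f\in W^{1,2}(X):f,f_x\in L^2(m)\}.$$

This gives a closed, strongly local Dirichlet form. Smooth functions have bounded $\Gamma$, and they are dense. To see density, first truncate and convolve in $x$, which makes $f$ and $f_x$ bounded. Then mollify in $y$ and use bounded convergence. In particular the form is regular.

We use an index $n$ for the corresponding smooth objects built from $U_n$.

**A Bochner inequality for the approximations.** In this paragraph we omit the index $n$. Let $g$ be $U^4$ times the round metric, with Gauss curvature $K_g$. Then $2L=\Delta_g+a\partial_x^2$. With gradients and norms taken in $g$, Bochner's formula gives

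$$\begin{aligned}
L\Gamma(f)-2\Gamma(f,Lf)={}&|\nabla^2f|^2+K_g|\nabla f|^2+a^2f_{xx}^2-f_{xx}\langle\nabla a,\nabla f\rangle\\
&+2a|\nabla f_x|^2+2f_x\langle\nabla a,\nabla f_x\rangle+\tfrac12(\Delta_ga)f_x^2\\
\ge{}&k_1|\nabla f|^2-k_2f_x^2,
\end{aligned}$$

where
$$k_1=K_g-\frac{|\nabla a|^2}{4a^2},\qquad k_2=-\frac12\Delta_ga+\frac{|\nabla a|^2}{2a}.$$

Put $D=-\Delta U/U\ge-\frac12$ and $S=|\nabla_yU|^2/U^2$. Then $U^4K_g=1+2D+2S$. Using $U\ge2$,
$$U^4k_1=1+2D+2S-\frac S{4(U-1)^2}\ge1+2D+\tfrac74S,$$
$$U^5k_2=\frac D2+S+\frac S{2(U-1)}\le\frac D2+\tfrac32S.$$
Hence $k_1\ge0$ and $k_2\le k_1/U=k_1(1-a)$. Therefore

$$L\Gamma(f)-2\Gamma(f,Lf)\ge k_1\big(\Gamma(f)-f_x^2\big),\qquad k_1\ge0.\tag{6.1}$$

**The $L^\infty$ estimate.** Let $f\in\mathcal F$ satisfy $\Gamma(f)\le1$ in the limit space. Then $f\in W^{1,4}(X)$, so $f$ is continuous. On the dense open set $\{U>k\}\times S^1$ we have $|f_x|\le(1-1/k)^{-1/2}$. By continuity, $f$ is Lipschitz in $x$ with this constant on all of $X$. Letting $k\to\infty$ gives $|f_x|\le1$.

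Consider the convex functionals
$$J_n(v)=\int(\Gamma_n(v)-1)^+\,dm_n=\int\big(|\nabla_yv|^2-U_n^4(1-v_x^2)-U_n^3v_x^2\big)^+dy\,dx.$$
On the closed convex set $\{v\in W^{1,2}:|v_x|\le1\}$ they decrease to $J(v)=\int(\Gamma(v)-1)^+\,dm$. On that set $J$ is convex and continuous, hence weakly lower semicontinuous.

Translation invariance in $x$ gives $|\partial_xP^n_tf|\le1$. By (6.1), the function $W=\Gamma_n(P^n_tf)-1$ satisfies $(L_n-\partial_t)W\ge k_1W$. So $W^+$ is a subsolution of the heat equation, and $J_n(P^n_tf)\le J_n(f)$. By convexity, for $\alpha>0$ the function $v_n=\alpha(\alpha-L_n)^{-1}f$ satisfies
$$|\partial_xv_n|\le1,\qquad J_n(v_n)\le J_n(f).$$

Now $v_n$ minimizes $\mathcal E_n(v)+\alpha\|v-f\|^2_{L^2(m_n)}$. These functionals are coercive and weakly lower semicontinuous on $W^{1,2}$. They increase to the corresponding functional of the limit space, extended by $+\infty$ outside $\mathcal F$. So $v_n$ converges weakly in $W^{1,2}$ to $v=\alpha(\alpha-L)^{-1}f$. Consequently
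$$J(v)\le\liminf_nJ_n(v_n)\le\lim_nJ_n(f)=J(f)=0.$$

Thus the $L^2(m)$-closed convex set $\{f\in\mathcal F:\Gamma(f)\le1\}$ is invariant under all $\alpha(\alpha-L)^{-1}$, and hence under $P_t$. By homogeneity, $\||\nabla P_tf|\|_\infty\le\||\nabla f|\|_\infty$.

**Failure for finite $p$.** For constant $K$, (H$_p$) holds with $h=1$. By Theorem A, and by Jensen's inequality for $p=1$, it suffices to disprove $\mathsf{GE}_2(K,\infty)$. Suppose that it holds.

By the Feynman–Kac formula and $a\le1$, we have $P_t(e^{ix})=v_t(y)e^{ix}$ with $v_t\ge e^{-t/2}$. Adding the gradient estimates for $\cos x$ and $\sin x$ gives
$$e^{-t}a\le e^{-Kt}P_ta.$$
Put $C=|K-1|$. Then $r_\alpha=\alpha(\alpha-L)^{-1}a$ satisfies $r_\alpha\ge\frac\alpha{\alpha+C}\,a$ a.e.

The function $r_\alpha$ is bounded, depends only on $y$, and solves
$$\Delta r_\alpha=2\alpha U^4(r_\alpha-a)\in L^2(S^2).$$
It is therefore continuous. Since $a>1-1/k$ on a dense open set for every $k$, it follows that $r_\alpha\ge\alpha/(\alpha+C)$ everywhere.

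As $\alpha\to\infty$ we have $r_\alpha\to a$ in $L^2(m)$, so $a\ge1$ a.e. This contradicts $U<\infty$ a.e. $\square$

This example concerns general Dirichlet spaces. It does not decide the case $p=\infty$ for Cheeger energies of metric measure spaces.
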